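# Darcy's flow near a wedge – A short proof of uniform well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional liquid wedge that moves on a solid under Darcy's law and surface tension, with a fixed contact angle. Knüpfer and Masmoudi proved that small perturbations of the wedge have unique global solutions, with bounds on profile and pressure that are uniform in the angle. We give a short, self-contained proof, including the linear theory. The pressure is obtained from a first order equation with one coefficient, and the nonlinear bounds follow from one product estimate. Maximal regularity and global existence follow from the spectral theorem and scaling. We also obtain convergence of the profile to the thin-film limit without loss of derivatives.

## 1. Introduction and model

When a free surface meets a wall, the fluid domain has a corner whose position is one of the unknowns. A basic example is Darcy's flow driven by surface tension. The liquid occupies a region above the line $y=0$ and moves along the gradient of a harmonic pressure. On the free surface the pressure is proportional to the curvature. The substrate is impermeable, and the surface meets it with a prescribed slope $\epsilon>0$. As $\epsilon\to0$, the rescaled height is expected to solve the thin-film equation
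$$h_t+(hh_{xxx})_x=0 .$$

Bazaliy and Friedman [3] constructed solutions whose contact point stays at rest. Giacomelli and Otto [6] justified the thin-film limit for zero contact angle. Motion of the contact point at a positive angle was treated by Knüpfer and Masmoudi, for the linearized problem in [8] and for the nonlinear problem in [9]. More recent work concerns dynamic contact angles [4] and Stokes flow with slip [7]. We know of no other proof of the main theorem of [9], which is global well-posedness near the wedge, uniformly in $\epsilon$ (Theorem 3.1 there).

From [8, 9] we take the norms, the pull-back onto the wedge, the Mellin transform and the contraction scheme. The proof is shortened in four ways.

* We solve the Cauchy–Riemann equations in place of Laplace's equation. After pull-back, the geometry enters through multiplication by one function. This replaces the second order remainder with eight terms in [9].
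* We write the evolution in terms of the flux. Averaging across the wedge gives exactly the required gain, so no trace estimate for $\epsilon^{-2}p_y$ is needed.
* We keep Taylor coefficients as poles of the Mellin transform. One product lemma then serves for both profile and pressure, without splitting the factors into polynomial, low frequency and high frequency parts.
* We obtain maximal regularity from self-adjointness in $L^2$ and dilation symmetry. This replaces the appeal to [8]. The same symmetry gives time decay, so a single contraction works for all times.

The underlying ideas are classical. They are the Neumann series for the Beltrami equation [2], power series for Dirichlet–Neumann operators [12], the depth-averaged velocity of shallow water theory [11], meromorphic Mellin transforms at a corner [10], Bony's paraproduct [5], and regularity from symmetries [1]. Moving the line of integration in a Mellin convolution is also used in [9].

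*Structure of the paper:* Section 2 fixes the equation and the norms, and Section 3 states the results. Section 4 derives them from three propositions. Section 5 contains the product estimate. The propositions are proved in Sections 6 and 7.

## 2. Setting and norms

We fix an integer $k\ge1$, assume $0<\epsilon<\frac{\pi}{3(2k+1)}$, and set $\theta=\arctan\epsilon$. Since $\arctan x<x$, there is $c_k>0$ with
$$(3k+\tfrac32)\,\theta\le\tfrac\pi2-c_k. \tag{2.1}$$
Constants in $\lesssim$ and $\approx$ may depend on $k$, but never on $\epsilon$.

### 2.1. Transformation onto a fixed domain

We use the rescaled variables of [9], with the contact point at $x=0$. Let $f=h_x-1$, $K^f=\{x>0,\ 0<y<h(x)\}$ and $K=K^0$. With the sign convention used there, the pressure solves
$$p_{xx}+\epsilon^{-2}p_{yy}=0\ \text{ in }K^f,\qquad p_y|_{y=0}=0,\qquad p|_{y=h}=\kappa:=\frac{f_x}{(1+\epsilon^2(1+f)^2)^{3/2}}. \tag{2.2}$$
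We seek $p$ continuous and of at most linear growth. It is then unique by the Phragmén–Lindelöf principle, because the domain reflected across $y=0$ lies in a sector of opening less than $\pi$.

The flux $J=\int_0^hp_x\,dy$ satisfies $J_x=(h_xp_x-\epsilon^{-2}p_y)|_{y=h}$. The contact point has speed $\kappa_x(0)$. The evolution is therefore
$$f_t=\Phi(f):=\kappa_x(0)f_x-J_{xx},\qquad f|_{x=0}=0. \tag{2.3}$$
We write $\Phi(f)=-Af+N(f)$, where $-A$ is the linear part. For $\epsilon=0$ we put $\kappa=f_x$ and $J=hf_{xx}$, which gives the thin-film equation.

### 2.2. Norms for the profile

Let $\hat f(\lambda)=\int_0^\infty x^{-\lambda}f\,\frac{dx}x$ and $D=x\partial_x$. Then $\widehat{Df}=\lambda\hat f$ and $\widehat{f_x}(\lambda)=(\lambda+1)\hat f(\lambda+1)$. A Taylor term $cx^q$ of $f$ corresponds to a pole $c/(q-\lambda)$. We set
$$\tau=\operatorname{Im}\lambda,\quad\langle\lambda\rangle=1+|\tau|,\quad\mu=\min\{\langle\lambda\rangle,\tfrac1\epsilon\},\quad d=\min\{1,\operatorname{dist}(\lambda,\mathbb N_0)\}.$$
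On the line $\Gamma_l=\{\operatorname{Re}\lambda=3l-\frac12\}$, $l\geq0$, define
$$\omega=d\,\langle\lambda\rangle^{3l+1}\mu^l,\qquad[f]_l=\|\omega\hat f\|_{L^2(\Gamma_l)}.$$
The space $X^\ell$ consists of those $f\in L^2(0,\infty)$ whose transform continues meromorphically to the strip between $\Gamma_0$ and $\Gamma_\ell$, with
$$\|f\|_\ell=\sup_{0\le l\le\ell}[f]_l<\infty .$$
On the edges of a strip we always take boundary values from within. By Fatou's lemma, it suffices to bound the interior lines.

For $\ell>\frac16$, let $\mathring X^\ell$ be the subspace where $f(0)=0$, that is, where $\hat f$ has no pole at $0$. The space-time norm is
$$\|f\|_{TX^{k+1}}^2=\sum_{1\le i+j\le k+1}\int_0^\infty[\partial_t^if]_j^2\,dt+\sum_{i+j\le k}\sup_{t\ge0}\|\partial_t^if\|_{j+1/2}^2 .$$

### 2.3. Norms for the pressure

As in [9], let $\Psi(x,y)=(x,y+\psi)$. Here $\psi_{xx}+\epsilon^{-2}\psi_{yy}=0$ in $K$, with $\psi=0$ for $y=0$ and $\psi=h-x$ for $y=x$. We measure $\bar p=p\circ\Psi$. We reflect $K$ across the substrate and use the coordinates
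$$z=x+i\epsilon y=\frac{\rho\,e^{i\phi}}{\cos\theta},\qquad\rho>0,\quad|\phi|\le\theta .$$
Thus $\rho=x$ on the free boundary. The Mellin transform and $D$ act in $\rho$. Put
$$|\hat u(\lambda)|_*=\sup_{|\phi|<\theta}e^{\frac12|\tau|(\theta-|\phi|)}|\hat u(\lambda,\phi)| .$$
Let $\hat p$ denote the meromorphic continuation of the transform of $p-p(0)$ from $\frac12<\operatorname{Re}\lambda<1$. For integers $j\ge1$ set
$$[p]_{Y^j}=\sup_{\frac23\le l\le j}\ \sum_{0\le b\le3l}\Big\|d\,\langle\lambda\rangle^{3l-b}\mu^l\,|\partial_\phi^b\hat p|_*\Big\|_{L^2(\operatorname{Re}\lambda=3l-\frac32)}. \tag{2.4}$$
Let $\mathcal P_p$ be the Taylor polynomial of $p$ of degree $3j-2$ at the corner. Then
$$\|p\|_{Y^j}=|\mathcal P_p|+[p]_{Y^j},\qquad\|p\|_{TY^{k+1}}^2=\sum_{j\ge1,\ i+j\le k+1}\int_0^\infty\|\partial_t^ip\|_{Y^j}^2\,dt .$$

### 2.4. Compatibility conditions

Section 6.2 shows that $\Phi:\mathring X^{\ell+1}\to X^\ell$ is analytic near $0$ for $\ell=0,\frac12,\dots,k$. For small $f_{\rm in}\in X^{k+1/2}$, equation (2.3) determines the initial time derivatives recursively:
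$$f_0=f_{\rm in},\qquad f_{i+1}=\partial_t^i\,\Phi\Big(\sum_{q\le i}\frac{t^q}{q!}f_q\Big)\Big|_{t=0}\in X^{k-i-1/2}.$$
The datum is *compatible* if, successively, $f_i(0)=0$ for $0\le i\le k$.

## 3. Statement and discussion of the results

### 3.1. Statement of results

**Theorem 3.1 (Darcy flow).** *For every integer $k\ge1$ there are $\alpha_k,C_k>0$ with the following property. Let $0<\epsilon<\frac\pi{3(2k+1)}$, and let $f_{\rm in}\in X^{k+1/2}$ be compatible with $\|f_{\rm in}\|_{k+1/2}\le\alpha_k$. Then (2.3) has a global solution with datum $f_{\rm in}$, and*
$$\|f\|_{TX^{k+1}}+\|\bar p\|_{TY^{k+1}}\le C_k\|f_{\rm in}\|_{k+1/2}. \tag{3.1}$$
*The solution is unique among those with $f\in L^2(0,T;\mathring X^1)$ and $f_t\in L^2(0,T;X^0)$ for all $T<\infty$.*

In the next statement a subscript indicates the value of $\epsilon$ in the norms.

**Theorem 3.2 (Convergence).** *Let $f^\epsilon_{\rm in}$ satisfy the hypotheses of Theorem 3.1. Suppose that $\|f_{\rm in}^\epsilon-f_{\rm in}\|_{X_\epsilon^{k+1/2}}\to0$ as $\epsilon\to0$, where $f_{\rm in}\in X_0^{k+1/2}$. Then the thin-film equation has a unique solution $f\in TX_0^{k+1}$ with datum $f_{\rm in}$, and*
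$$\|f^\epsilon-f\|_{TX_\epsilon^{k+1}}\to0 .$$
*Moreover, $(\bar p^\epsilon_x,\epsilon^{-1}\bar p_y^\epsilon)\to(f_{xx},0)$ in $L^2(0,T;L^\infty(K))$ for every $T<\infty$.*

### 3.2. Comparison with the original statement

Theorem 3.1 is [9, Theorem 3.1], with the same range of $k$ and $\epsilon$ and the same map $\Psi$. We refer throughout to the arXiv version of [9]. Our lowest order term is $[f]_0\approx\|xf_x\|_{L^2}$, as in its definition of the norms of integer order. For $X^\ell$, the equivalence with its definition by Taylor subtraction is (5.2) below.

In three places the printed definitions must be adjusted, since (3.1) would otherwise fail.

1. The line $\Gamma_{j+1/2}$ passes through the pole $3j+1$. Without the factor $d$, the $X^{1/2}$ norm is infinite for every smooth $f$ with $f_x(0)\ne0$. With this factor, all data allowed in [9] remain allowed.
2. In [9] the poles of $\hat p$ are removed by subtracting $\zeta\mathcal P_p$, with a compactly supported cut-off $\zeta$. The exponential weight forces analyticity along interior rays, so that norm of $\bar p$ is infinite unless $\mathcal P_{\bar p}=0$. With an analytic cut-off, such as $\hat\zeta=-e^{\lambda^2}/\lambda$, Cauchy's formula shows that it is bounded by ours.
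3. The time integrals in $TX^{k+1}$ contain the seminorms $[\cdot]_j$. By (5.1), full norms would add only $\int[f]_0^2\,dt$. This term is controlled by (3.1) on bounded intervals. On $(0,\infty)$, scaling rules out such a bound even for the linear flow.

Theorem 3.2 improves the convergence of the profile in [9, Theorem 3.2] from $TX^k$ to $TX^{k+1}$. We do not claim convergence of the pressure in the $Y$ norms, which measure $\epsilon^{-2}p_{yy}=-p_{xx}$. The short-time theorem for bounded droplets in [9] is not treated here.

## 4. Proof of Theorems 3.1 and 3.2

For a time interval $I$ we set
$$\|g\|_{\mathbb F^k(I)}=\sum_{i+j\le k}\|\partial_t^ig\|_{L^2(I;X^j)},\qquad\|f\|_{\mathbb E^k(I)}=\|f\|_{\mathbb F^{k+1}(I)}+\sum_{i+j\le k}\|\partial_t^if\|_{C(\bar I;X^{j+1/2})}.$$
Elements of $\mathbb E^k(I)$ are required to vanish at $x=0$. The rescaled function $f^L(t,x)=f(Lt,L^{1/3}x)$ satisfies
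$$A(f^L)=L(Af)^L,\qquad N(f^L)=L\,N(f)^L,\qquad[\partial_t^if^L(t)]_l=L^{i+l-1/6}[(\partial_t^if)(Lt)]_l. \tag{4.1}$$
For $2\le T\le\infty$ we define
$$\begin{aligned}
\|f\|_{\mathbb E_T}&=\|f\|_{\mathbb E^k(0,2)}+\sup_{1\le L\le T/2}L^{1/6}\|f^L\|_{\mathbb E^k(1,2)},\\
\|g\|_{\mathbb F_T}&=\|g\|_{\mathbb F^k(0,2)}+\sup_{1\le L\le T/2}L^{4/3}\|g^L\|_{\mathbb F^k(1,2)}.
\end{aligned}$$
Using (4.1) and summing over dyadic time intervals, we obtain
$$\|f\|_{TX^{k+1}}\lesssim\|f\|_{\mathbb E_\infty},\qquad\int_t^T[g]_0\,ds\lesssim(1+t)^{-1/6}\|g\|_{\mathbb F_T}. \tag{4.2}$$

Fix $\zeta\in C_c^\infty([0,1))$ with $\zeta=1$ near $0$, and let $g_i=\zeta(t)\zeta(x)t^i/i!$. Adding multiples of the $g_i$ to the right hand side will make any linear problem compatible.

**Proposition 4.1.**

*(i) The semigroup $e^{-tA}$ is bounded on $X^0$ and tends strongly to $0$. For $T\le2$, $f_{\rm in}\in\mathring X^{1/2}$ and $g\in\mathbb F^0(0,T)$, Duhamel's formula gives the unique solution in $\mathbb E^0(0,T)$ of $f_t+Af=g$ with datum $f_{\rm in}$. It satisfies $\|f\|_{\mathbb E^0}\lesssim\|f_{\rm in}\|_{1/2}+\|g\|_{\mathbb F^0}$.*

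*(ii) For $f_{\rm in}\in\mathring X^{k+1/2}$ and $g\in\mathbb F_T$ there is a unique pair $(f,c)\in\mathbb E_T\times\mathbb R^k$ with*
$$f_t+Af=g+\sum_{i<k}c_ig_i,\qquad f|_{t=0}=f_{\rm in}. \tag{4.3}$$
*Uniformly in $2\le T\le\infty$,*
$$\|f\|_{\mathbb E_T}+|c|+\|f_x(\cdot,0)\|_{L^2(0,T)}\lesssim\|f_{\rm in}\|_{k+1/2}+\|g\|_{\mathbb F_T}. \tag{4.4}$$

**Proposition 4.2.** *For small $f,\tilde f\in\mathbb E^k(I)$ we have, uniformly in $I$,*
$$\|N(f)-N(\tilde f)\|_{\mathbb F^k(I)}\lesssim\big(\|f\|_{\mathbb E^k(I)}+\|\tilde f\|_{\mathbb E^k(I)}\big)\|f-\tilde f\|_{\mathbb E^k(I)}. \tag{4.5}$$
*The same holds with $\mathbb E^0,\mathbb F^0$. For $j\ge1$ and $i+j\le k+1$,*
$$\int_I[\partial_t^i\bar p]_{Y^j}^2\,dt\lesssim\|f\|_{\mathbb E^k(I)}^2,\qquad\|\partial_t^i\bar p\|_{Y^j}\lesssim|\partial_t^if_x(t,0)|+[\partial_t^i\bar p]_{Y^j}. \tag{4.6}$$

Proposition 4.1 and (4.5) also hold for $\epsilon=0$. The third proposition is needed only for Theorem 3.2.

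**Proposition 4.3.** *Let $I$ be bounded and let $f$ be small in $\mathbb E^k_0(I)$. If $\|f^\epsilon-f\|_{\mathbb E^k_\epsilon(I)}\to0$, then $\|\Phi_\epsilon(f^\epsilon)-\Phi_0(f)\|_{\mathbb F_\epsilon^k(I)}\to0$ and $(\bar p_x^\epsilon,\epsilon^{-1}\bar p_y^\epsilon)\to(f_{xx},0)$ in $L^2(I;L^\infty(K))$.*

### 4.1. Proof of Theorem 3.1

*Existence.* By (4.1), estimate (4.5) also holds with $\mathbb E_T,\mathbb F_T$, uniformly in $T$. Map $f$ to the solution of (4.3) with $g=N(f)$. For small $\alpha_k$, (4.4) shows that this is a contraction of a ball of radius $C\|f_{\rm in}\|_{k+1/2}$ in $\mathbb E_\infty$. Its fixed point satisfies
$$f_t=\Phi(f)+\sum_{i<k}c_ig_i .$$
Suppose that $c_0=\dots=c_{i-1}=0$. Differentiating in time gives $\partial_t^qf|_{t=0}=f_q$ for $q\le i$, and $\partial_t^{i+1}f|_{t=0}=f_{i+1}+c_i\zeta$. Evaluating at $x=0$ and using compatibility, we find $c_i=0$. So $f$ solves (2.3), and (4.2) gives the bound for $f$ in (3.1).

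*Pressure.* The pressure belonging to $f^L$ is $L^{1/3}\bar p(Lt,L^{1/3}\cdot)$. This rescaling multiplies the term of index $l$ in $[\partial_t^i\bar p]_{Y^j}$ by $L^{i+l-1/6}\ge L^{1/2}$. Hence (4.6) gives
$$\int_L^{2L}[\partial_t^i\bar p]_{Y^j}^2\,dt\lesssim L^{-1/3}\|f\|_{\mathbb E_\infty}^2,\qquad L\geq1 .$$
We sum over dyadic $L$ and add the interval $(0,1)$.

It remains to bound $\partial_t^if_x(\cdot,0)$ in $L^2(0,\infty)$ for $i\le k$. The case $i=0$ is contained in (4.4). For $i\ge1$ we use $|\partial_t^if_x(t,0)|\lesssim[\partial_t^if]_0+[\partial_t^if]_1$. This proves (3.1).

*Uniqueness.* Let $\tilde f$ be another solution, equal to $f$ up to a time $t_0\ge0$. By Lemma 7.2 it is continuous in $X^{1/2}$. On a short interval $I=(t_0,t_0+\delta)$, both solutions therefore have norm $\lesssim\alpha_k$ in $\mathbb E^0(I)$. Proposition 4.1(i) and (4.5) give
$$\|f-\tilde f\|_{\mathbb E^0(I)}\lesssim\alpha_k\|f-\tilde f\|_{\mathbb E^0(I)}.$$
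So they agree on $I$, and hence for all times. ∎

### 4.2. Proof of Theorem 3.2

By monotone convergence, $\|f_{\rm in}\|_{X_0^{k+1/2}}\le\alpha_k$. Also $f_{\rm in}(0)=0$. Let $(f,c)$ be the fixed point above for $\epsilon=0$. The norms decrease with $\epsilon$, so this pair also solves (4.3) for $\epsilon>0$, with
$$g=N_\epsilon(f)+\Phi_0(f)-\Phi_\epsilon(f).$$
We subtract the equation for $f^\epsilon$ and absorb $N_\epsilon(f^\epsilon)-N_\epsilon(f)$ using (4.5). For $T<\infty$, in the norms with parameter $\epsilon$, Proposition 4.3 gives
$$\|f^\epsilon-f\|_{\mathbb E_T}+|c|\lesssim\|f_{\rm in}^\epsilon-f_{\rm in}\|_{k+1/2}+\|\Phi_0(f)-\Phi_\epsilon(f)\|_{\mathbb F_T}\to0 .$$
Thus $c=0$, and $f$ solves the thin-film equation. Uniqueness follows as before, and Proposition 4.3 gives the statement on the pressure.

By (4.1), the contribution of times $t\ge T$ to $\|f^\epsilon\|_{TX^{k+1}}$ tends to zero as $T\to\infty$, uniformly in $\epsilon\ge0$, except possibly for $\sup[f^\epsilon]_0$. For this term, Duhamel's formula and (4.2) give
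$$\sup_{t\ge T}[f^\epsilon(t)]_0\lesssim[f^\epsilon(T)]_0+T^{-1/6}.$$
Here $[f^\epsilon(T)]_0\to[f(T)]_0$ as $\epsilon\to0$. Finally, $[f(T)]_0\to0$ as $T\to\infty$, by Proposition 4.1(i) and dominated convergence. ∎

## 5. Estimates in weighted spaces

Write $(\lambda)_q=\lambda(\lambda-1)\cdots(\lambda-q+1)$ and $\pi_q=(\lambda)_q/(\lambda+1)^q$. Then $|\pi_q|\approx d$ for $-\frac12\le\operatorname{Re}\lambda\le q-\frac12$. For $f\in X^\ell$ and large $q$, the function $\pi_q\hat f$ is therefore in the Hardy class $H^2$ of the strip. Cauchy's formula, averaged over circles, bounds it pointwise on interior substrips. In particular it bounds the residues of $\hat f$ there.

We also use the Paley–Wiener theorem. If a distribution has Mellin transforms in polynomially weighted $L^2$ on two lines, these are the boundary values of one holomorphic function of polynomially weighted Hardy class between the lines.

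**Lemma 5.1.** *Suppose that $\pi_q\hat f$ is of polynomially weighted Hardy class between $\Gamma_{l_0}$ and $\Gamma_{l_1}$. Then, uniformly in $0<s<1$,*
$$[f]_{(1-s)l_0+sl_1}\lesssim[f]_{l_0}^{1-s}[f]_{l_1}^s .$$
*The same holds with the weight $\omega/\langle\lambda\rangle$.*

*Proof.* Let $G_s(\tau)$ be $|\pi_q\hat f|$ on the intermediate line. The Poisson–Jensen inequality reads
$$\log G_s\le(1-s)\,P_0*\log G_0+s\,P_1*\log G_1 ,$$
where $P_0,P_1$ are probability densities with exponential tails, uniformly in $s$. The weights $w_i=\langle\lambda\rangle^{3l_i+1}\mu^{l_i}$ satisfy $w_i(\tau)\le(1+|t|)^Cw_i(\tau-t)$. Jensen's inequality now gives
$$w_0^{1-s}w_1^s\,G_s\lesssim\big(P_0*(w_0G_0)\big)^{1-s}\big(P_1*(w_1G_1)\big)^s .$$
We conclude by the inequalities of Hölder and Young. ∎

In particular,
$$\|f\|_\ell\approx[f]_0+[f]_\ell,\qquad\|f\|_{\ell+3/4}^2\lesssim\|f\|_{\ell+1/2}\|f\|_{\ell+1}. \tag{5.1}$$
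The transform of $\zeta x^q$ has a single pole, at $q$, and decays faster than any power. Suppose $3\ell-\frac12\notin\mathbb N_0$, and let $\mathcal P_f$ be the Taylor polynomial of degree less than $3\ell-\frac12$. The Paley–Wiener theorem and (5.1) then give
$$\|f\|_\ell\approx|\mathcal P_f|+[f-\zeta\mathcal P_f]_0+[f-\zeta\mathcal P_f]_\ell, \tag{5.2}$$
which is the form of the norm in [9]. Mollifying and truncating the remainder in $\log x$ shows that $C_c^\infty([0,\infty))$ is dense.

The gradient of the pressure will lie in the space $V^\ell$ with norm
$$\|u\|_{V^\ell}=\sup_{0<l<\ell}\big\|\mu^{2/3}\omega\,|\hat u|_*\big\|_{L^2(\Gamma_l)} .$$
Here $\hat u$ is meromorphic with values in $C[-\theta,\theta]$, and $\mathring V^\ell$ is the subspace without a pole at $0$. For functions on the half-line we use the same notation, with $|\cdot|$ in place of $|\cdot|_*$. Comparing weights gives
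$$\|f_x\|_\ell\lesssim\|f\|_{\ell+1/3},\qquad\|f_{xx}\|_{V^\ell}\lesssim\|f\|_{\ell+2/3},\qquad\|\epsilon^{2/3}f\|_{V^\ell}\le\|f\|_\ell. \tag{5.3}$$
By the Cauchy–Schwarz inequality,
$$\big\||\hat u|_*\big\|_{L^1(\operatorname{Re}\lambda=\sigma)}\le C_\sigma\|u\|_{V^{1/3}},\qquad0<|\sigma|\le\tfrac14. \tag{5.4}$$
For $u\in\mathring V^{1/3}$ this also holds at $\sigma=0$, by Cauchy's formula near $\lambda=0$. It follows from (5.4) that every $u\in V^{1/3}$ is bounded and continuous, and converges uniformly in $\phi$ as $\rho\to0$.

**Lemma 5.2 (Products).** *Let $\ell\ge\frac13$, and let $u_1,\dots,u_r$ be functions on the sector. Put $\ell_i=\ell$ if all factors other than $u_i$ vanish at $\rho=0$, and $\ell_i=\ell+\frac1{12}$ otherwise. Then*
$$\|u_1\cdots u_r\|_{V^\ell}\le C_{r,\ell}\prod_i\|u_i\|_{V^{\ell_i}}. \tag{5.5}$$
*More generally, let $v=\prod_iD^{b_i}u_i$, $0<l<\ell$ and $\sum b_i\le b\le3l+1$. Then the right hand side of (5.5) bounds*
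$$\big\|\langle\lambda\rangle^{-b}\mu^{2/3}\omega\,|\hat v|_*\big\|_{L^2(\Gamma_l)}. \tag{5.6}$$
*Estimate (5.5) also holds on the half-line.*

*Proof.* We construct a holomorphic partition that selects the factor of highest frequency and cancels its poles.

Fix an integer $q\ge4\ell+2$. Let $\eta_i$ range over the strip of $u_i$, and put $\lambda=\sum\eta_i$ and $\langle\eta\rangle=\max_i\langle\eta_i\rangle$. We consider only $\operatorname{Re}\lambda>-\frac12$. Every term in Vandermonde's expansion of $(\lambda)_{rq}$ contains some factor $(\eta_i)_a$ with $a\ge q$. Hence
$$(\lambda)_{rq}=\sum_i(\eta_i)_q\,Q_i(\eta),$$
with polynomials $Q_i$ of degree at most $rq-q$.

For large $|\operatorname{Im}\eta_i|$ we have $\operatorname{Re}\big((\eta_i)_q^{4r}\big)\ge\frac12|\operatorname{Im}\eta_i|^{4rq}$. So for a large constant $R$, the polynomial $G=R+\sum_i(\eta_i)_q^{4r}$ satisfies $\operatorname{Re}G\gtrsim\langle\eta\rangle^{4rq}$. The holomorphic functions
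$$\chi_i=\frac{(\lambda)_{rq}\,(\eta_i)_q^{4r}+R\,(\eta_i)_q\,Q_i}{(\lambda+1)^{rq}\,G}$$
therefore satisfy
$$\sum_i\chi_i=\pi_{rq}(\lambda),\qquad|\chi_i|\lesssim d(\eta_i)\Big(\frac{\langle\eta_i\rangle}{\langle\eta\rangle}\Big)^q. \tag{5.7}$$

Let $\sigma_j=0$ if $u_j$ vanishes at $\rho=0$, and $\sigma_j=-\frac1{4r}$ otherwise. On the line $\operatorname{Re}\lambda=\sum\sigma_j$, the convolution theorem gives
$$\pi_{rq}(\lambda)\hat v(\lambda)=\sum_i\int\chi_i(\eta)\prod_j\eta_j^{b_j}\hat u_j(\eta_j)\prod_{j\ne i}\frac{d\operatorname{Im}\eta_j}{2\pi}. \tag{5.8}$$
In the $i$-th integral, $\operatorname{Re}\eta_j=\sigma_j$ for $j\ne i$, and $\eta_i=\lambda-\sum_{j\ne i}\eta_j$. The integrals converge absolutely by (5.4). When derivatives are present, we fix $|\phi|<\theta$ and use the exponential decay of the transforms.

The function $\chi_i\hat u_i$ has no poles. So (5.8) continues $\pi_{rq}\hat v$ holomorphically to the whole strip. Indeed, for $\lambda\in\Gamma_l$ the point $\eta_i$ lies on a line $\Gamma_{l'}$ with $l\le l'<\ell_i$.

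We have $\langle\lambda\rangle\lesssim\langle\eta\rangle$ and $\mu(\lambda)\lesssim\mu(\eta_i)\langle\eta\rangle/\langle\eta_i\rangle$. Since $b\le3l+1$ and $q\ge4l+\frac53$, (5.7) yields
$$\langle\lambda\rangle^{3l+1-b}\mu(\lambda)^{l+2/3}\,\langle\eta\rangle^b\,|\chi_i|\lesssim(\mu^{2/3}\omega)(\eta_i).$$
The exponential weight in $|\cdot|_*$ is submultiplicative, because $|\operatorname{Im}\lambda|\le\sum|\operatorname{Im}\eta_j|$. After weighting, the $i$-th integral is thus bounded by the convolution of $\mu^{2/3}\omega|\hat u_i|_*\in L^2$ with the functions $|\hat u_j|_*\in L^1$, $j\neq i$. Young's inequality completes the proof. ∎

In particular, $\mathring V^{\ell+1/2}$ is a Banach algebra for $\ell\ge0$, and it acts on $V^{\ell+1/3}$ by multiplication.

## 6. Uniform estimates for the nonlinear operator

Let $\ell\in\{0,\frac12,\dots,k\}$, and let $f\in\mathring X^{\ell+1}$ be small in $X^{\ell+1/2}$. We call a function of $f$ *uniformly analytic* if it is a power series whose $q$-linear term on $\mathring X^{\ell+1/2}$ has norm at most $C^{q+1}$, with $C$ independent of $\epsilon$. Each of its derivatives is then bounded on a fixed ball, uniformly in $\epsilon$.

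### 6.1. Pull-back onto the wedge

Write $\nu=\lambda+1$ and define
$$\hat m=\frac{\sin\theta\;e^{i\lambda\phi}}{2\sin\nu\theta}\,\hat f,\qquad\tilde m=e^{-2i\phi}\,\overline m,\qquad n=\frac{2\tilde m}{1+m-\tilde m}. \tag{6.1}$$
Between $\Gamma_0$ and $\Gamma_{k+1/2}$ we have $\frac\theta2\le\theta\operatorname{Re}\nu\le\frac{2\pi}3$, and hence $|\sin\nu\theta|\gtrsim\epsilon\mu\,e^{\theta|\tau|}$. Thus $|\hat m|_*\lesssim|\hat f|/\mu$. By Lemma 5.2, the functions $m,\tilde m,n$ are small in $\mathring V^{\ell+1/2}$ and uniformly analytic.

The function $m$ is holomorphic in $z$ and real on the real axis. Let $M=\int_0^zm\,dz$. By (6.1), $(M-\overline M)_\rho=i\epsilon f$ at $\phi=\theta$. So $\psi=\frac2\epsilon\operatorname{Im}M$ is the function of Section 2.3. Since $\psi_y=2\operatorname{Re}m$ is small, $\Psi$ is a diffeomorphism onto $K^f$. In complex notation $\Psi=z+M-\overline M$, so
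$$\Psi_\rho=z_\rho(1+m-\tilde m),\qquad\Psi_\phi=i\rho z_\rho(1+m+\tilde m)=i\rho(1+n)\Psi_\rho .$$
Consequently $F\circ\Psi^{-1}$ is holomorphic exactly when $F_\phi=i\rho(1+n)F_\rho$.

We seek $\bar p=\operatorname{Re}F$ with $F=\kappa(0)+\int_0^\rho u\,d\rho$, where
$$u_\phi=i(D+1)\big((1+n)u\big),\qquad u|_{\phi=\theta}+u|_{\phi=-\theta}=2\kappa_x. \tag{6.2}$$
After the Mellin transform, the equation reads $\hat u_\phi-i\nu\hat u=i\nu\,\widehat{nu}$. Solving this ordinary differential equation shows that (6.2) is equivalent to $u=E\kappa_x+S(nu)$, where
$$\widehat{Ev}=\frac{e^{i\nu\phi}}{\cos\nu\theta}\,\hat v,\qquad\widehat{Sg}=\frac{i\nu}{2\cos\nu\theta}\int_{-\theta}^\theta s\,e^{i\nu(\phi-\phi'-s\theta)}\,\hat g(\lambda,\phi')\,d\phi',\qquad s=\operatorname{sgn}(\phi-\phi').$$

**Lemma 6.1.** *Between $\Gamma_0$ and $\Gamma_{k+1/3}$ we have*
$$|\widehat{Ev}|_*\lesssim|\hat v|,\qquad|\widehat{Sg}|_*\lesssim\min\{1,\epsilon\langle\lambda\rangle\}\,|\hat g|_*,\qquad\frac1\epsilon\int_{-\theta}^\theta|\hat g|\,d\phi\lesssim\frac\mu{\langle\lambda\rangle}|\hat g|_* .$$

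*Proof.* By (2.1), $|\cos\nu\theta|\gtrsim e^{\theta|\tau|}$. This gives the first bound. It also bounds the kernel of $S$ by $C|\nu|e^{-|\tau|\Delta}$, where $\Delta$ is the distance from $\phi$ to $\phi'$ in $\mathbb R/2\theta\mathbb Z$. Since $\big||\phi|-|\phi'|\big|\le\Delta$, the weights cost at most a factor $e^{|\tau|\Delta/2}$. The last two bounds now follow from $\int_0^\theta e^{-|\tau|\xi/2}\,d\xi\lesssim\min\{\epsilon,\langle\lambda\rangle^{-1}\}$. ∎

Hence $u\mapsto S(nu)$ has small norm on $V^{\ell+1/3}$, and a Neumann series gives the unique solution of (6.2) in this space. The problem is invariant under $u\mapsto\overline{u(\rho,-\phi)}$, so $F(\rho,-\phi)=\overline{F(\rho,\phi)}$. It follows that $p=\operatorname{Re}F\circ\Psi^{-1}$ is even in $y$ and equals $\kappa$ on the free boundary. It grows at most linearly, so it is the solution of (2.2).

By the Cauchy–Riemann equations, $\epsilon J=\operatorname{Im}F|_{\phi=\theta}=\frac1{2i}\int_{-\theta}^\theta F_\phi\,d\phi$. We have shown that
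$$u=(1-Sn)^{-1}E\kappa_x,\qquad U=(1+n)u,\qquad J=\frac x{2\epsilon}\int_{-\theta}^\theta U\,d\phi. \tag{6.3}$$

### 6.2. Estimates for the profile

By (6.3), $\widehat{J_{xx}}(\lambda-1)=\frac{\lambda(\lambda+1)}{2\epsilon}\int\hat U(\lambda,\phi)\,d\phi$. The last bound of Lemma 6.1 controls this by $\langle\lambda\rangle\mu|\hat U|_*$. For $\operatorname{Re}\lambda\ge\frac12$ we have $\omega(\lambda-1)\langle\lambda\rangle\mu=\mu^{2/3}\omega(\lambda)$. Therefore
$$\|J_{xx}\|_\ell\lesssim\|U\|_{V^{\ell+1/3}}. \tag{6.4}$$
By (5.3) and (5.4), also $\|\kappa_x(0)f_x\|_\ell\lesssim\|\kappa_x\|_{V^{1/3}}\|f\|_{\ell+1/2}$. So $\Phi(f)$ is obtained from $\kappa_x$ by a uniformly analytic family of linear operators $V^{\ell+1/3}\to X^\ell$.

With $w=\epsilon^{2/3}f$ and $\beta=1+(\epsilon+\epsilon^{1/3}w)^2$, we have
$$\kappa_x=\beta^{-3/2}f_{xx}-3\beta^{-5/2}(\epsilon^{2/3}+w)\,w_x^2. \tag{6.5}$$
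The coefficients are power series in $w\in\mathring V^{\ell+1/2}$. It follows that
$$N(f)=\mathcal N_1(f)f_{xx}+\mathcal N_2(f)\,w_x^2,\qquad\mathcal N_1(0)=0, \tag{6.6}$$
with uniformly analytic operators $\mathcal N_i(f):V^{\ell+1/3}\to X^\ell$. By (5.3) and (5.5),
$$\|f_{xx}\|_{V^{\ell+1/3}}\lesssim\|f\|_{\ell+1},\qquad\|w_x\tilde w_x\|_{V^{\ell+1/3}}\lesssim\|f\|_{\ell+3/4}\|\tilde f\|_{\ell+3/4}. \tag{6.7}$$

Now let $\ell$ be an integer and $i+\ell\le k$. The norm $\mathbb E^k(I)$ controls the time derivatives of $f$ up to order $i$ in $L^\infty X^{\ell+1/2}$ and $L^2X^{\ell+1}$. By (5.1) it also controls them in $L^4X^{\ell+3/4}$.

Apply $\partial_t^i$ to (6.6), or to its derivative with respect to $f$. In each term, estimate the operator in $L^\infty_t$ and its argument in $L^2_t$ by (6.7). Since $\mathcal N_1(0)=0$, the derivative of $N:\mathbb E^k(I)\to\mathbb F^k(I)$ at $f$ has norm $\lesssim\|f\|_{\mathbb E^k(I)}$. This proves (4.5). The case $i=\ell=0$ gives the version for $\mathbb E^0$.

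For $\epsilon=0$ the same argument applies on the half-line, with $J=xU$ and $U=(1+n_0)f_{xx}$, where $n_0=h/x-1=(D+1)^{-1}f$.

### 6.3. Estimates on the pressure

Let $j=\ell+1$ be an integer. We have
$$\hat F(\lambda)=\frac{\hat u(\lambda-1)}\lambda,\qquad\partial_\phi\hat F(\lambda)=i\,\hat U(\lambda-1).$$
So $[\bar p]_{Y^j}$ is bounded by $\|u\|_{V^{\ell+1/3}}$ together with the expressions (5.6) for $v=\partial_\phi^bU$, where $0<l<\ell+\frac13$ and $b\le3l+1$.

We eliminate angular derivatives by (6.2) and the identities
$$m_\phi=iDm,\qquad\tilde m_\phi=-i(D+2)\tilde m .$$
By induction, $\partial_\phi^bU$ is a linear combination of products $D^{b_0}u\prod_iD^{b_i}u_i$ with at most $b$ derivatives in total. Each $u_i$ is a convergent power series in $m,\tilde m$ without constant term, and so lies in $\mathring V^{\ell+1/2}$. Lemma 5.2 bounds all these products.

Thus $\bar p$, measured in $[\cdot]_{Y^j}$, is also obtained from $\kappa_x\in V^{\ell+1/3}$ by uniformly analytic operators. The first estimate in (4.6) follows from (6.5) and (6.7) as above.

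It remains to treat the Taylor polynomial. Radial derivatives of $u$ and $m$ up to order $3j-3$ lie in $V^{1/3}$. For $1\le q\le3j-2$, the functions
$$(F\circ\Psi^{-1})^{(q)}\circ\Psi=(\Psi_\rho^{-1}\partial_\rho)^qF,\qquad M^{(q)}=(z_\rho^{-1}\partial_\rho)^qM$$
are therefore bounded, and they converge uniformly in $\phi$ as $\rho\to0$. By Lindelöf's theorem, a bounded holomorphic function in a Jordan domain has at most one limit along arcs ending at a given boundary point. So these limits do not depend on $\phi$, and $\bar p$ is $C^{3j-2}$ up to the corner.

The Taylor term of degree $q\ge1$ is $-\rho^q\operatorname{Res}_{\lambda=q}\hat{\bar p}$. Cauchy's formula bounds this residue and its first $q$ angular derivatives by $C[\bar p]_{Y^j}$. Their values at $\phi=0$ determine the coefficients of $x^{q-a}(\epsilon y)^a$ through a triangular system with uniformly bounded inverse. The constant term is $\kappa(0)=\cos^3\theta\,f_x(0)$. These linear relations commute with $\partial_t$, which gives the second estimate in (4.6). Proposition 4.2 is proved. ∎

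### 6.4. Proof of Proposition 4.3

The maps $f\mapsto\Phi(f),u,U$ are Lipschitz uniformly in $\epsilon\ge0$, so we may assume $f^\epsilon=f$. For the same reason we may replace $\hat f$ by $e^{\delta\lambda^2}\hat f$. By (5.1), this approximates $f$ in $\mathbb E_0^k(I)$ as $\delta\to0$.

Regard $n_0$ and $f_{xx}$ as functions on the sector that do not depend on $\phi$. Thanks to the Gaussian factor, they and their $D$-derivatives have uniformly bounded $V$ norms. Below, coefficients are measured in $C^i(\bar I;V^{\ell+1/2})$ and all other functions in $H^i(I;V^{\ell+1/3})$, for integers $i+\ell\le k$.

The symbol in (6.1) is $\frac1{2\nu}+O(\epsilon\langle\lambda\rangle)$, and that of $E$ is $1+O(\epsilon\langle\lambda\rangle)$. Hence $n-n_0\to0$ and, by (6.5), $\kappa_x-f_{xx}\to0$ and $E\kappa_x-f_{xx}\to0$. Lemmas 5.2 and 6.1 give $\|S(n_0f_{xx})\|\lesssim\epsilon\|(D+1)(n_0f_{xx})\|\to0$. Therefore
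$$(1-Sn)(u-f_{xx})=E\kappa_x-f_{xx}+S(nf_{xx})\to0 .$$
So $u-f_{xx}\to0$ and $U-(1+n_0)f_{xx}\to0$. Since $\theta/\epsilon\to1$, estimate (6.4) gives the convergence of $\Phi_\epsilon(f)$.

The polar components of $(\bar p_x,\epsilon^{-1}\bar p_y)$ are $\cos\theta\,(\operatorname{Re}u,-\operatorname{Im}U)$. The second claim follows, because $V^{1/3}\subset L^\infty$ and $\rho/x\to1$ uniformly. ∎

## 7. The linear evolution

Setting $n=0$ and $\kappa=\cos^3\theta\,f_x$ in (6.3), we find
$$\widehat{Af}(\lambda-3)=a(\lambda)\hat f(\lambda),\qquad a(\lambda)=\cos^3\theta\;\lambda(\lambda-1)(\lambda-2)\,\frac{\tan\theta(\lambda-1)}\epsilon .$$
For $\epsilon=0$ the last factor is $\lambda-1$. By (2.1), its modulus is comparable to $\min\{|\lambda-1|,\frac1\epsilon\}$ between $\Gamma_0$ and $\Gamma_{k+1}$.

Thus $|a|\approx\langle\lambda\rangle^3\mu$ between $\Gamma_1$ and $\Gamma_{k+1}$, and $A:X^{\ell+1}\to X^\ell$ is bounded for $0\le\ell\le k$. Conversely, let $f\in X^1$ and $Af\in X^\ell$. Then $\widehat{Af}(\lambda-3)/a(\lambda)$ continues $\hat f$ across $\Gamma_1$, so
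$$\|f\|_{\ell+1}\lesssim\|f\|_1+\|Af\|_\ell. \tag{7.1}$$

Define $\mathcal H^\ell$ like $X^\ell$, but with the weight $\omega/\langle\lambda\rangle$. Then $\mathcal H^0=L^2$ and $\|f\|_\ell\approx\|f\|_{\mathcal H^\ell}+\|Df\|_{\mathcal H^\ell}$.

**Lemma 7.1.** *The operator $A$ with domain $\mathring{\mathcal H}^1$ is self-adjoint, nonnegative and injective in $L^2$. The domain of $A^{1/2}$ is $\mathring{\mathcal H}^{1/2}$. Both graph norms are equivalent to the $\mathcal H$ norms, uniformly in $\epsilon$.*

*Proof.* On the line $\Gamma_{1/2}=\{\operatorname{Re}\lambda=1\}$ we have
$$a=\cos^3\theta\,(1+\tau^2)\,\frac{\tau\tanh\theta\tau}\epsilon\approx d^2\langle\lambda\rangle^3\mu .$$
By Lemma 5.1, the form $\mathfrak a(f,g)=\frac1{2\pi}\int_{\Gamma_{1/2}}a\hat f\,\overline{\hat g}\,d\tau$ on $\mathring{\mathcal H}^{1/2}$ is closed. It is also densely defined and positive. We show that the associated self-adjoint operator is $A$.

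For $f\in\mathring{\mathcal H}^1$ and $g\in\mathring{\mathcal H}^{1/2}$, Plancherel's identity gives
$$(Af,g)_{L^2}=\frac1{2\pi}\int_{\Gamma_1}a(\lambda)\hat f(\lambda)\,\overline{\hat g(2-\bar\lambda)}\,d\tau .$$
The integrand is holomorphic between $\Gamma_{1/2}$ and $\Gamma_1$, because $a(2)=0$ and $g(0)=0$. By the Cauchy–Schwarz inequality it is bounded in $L^1$ of the intermediate lines. Moving the line gives $(Af,g)=\mathfrak a(f,g)$.

Conversely, suppose that $f\in\mathring{\mathcal H}^{1/2}$, $v\in L^2$, and $\mathfrak a(f,g)=(v,g)$ for all $g\in C_c^\infty(0,\infty)$. Then the distribution $x^3v$ has the transform $a\hat f$ between $\Gamma_0$ and $\Gamma_{1/2}$. It also has an $L^2$ transform on $\Gamma_1$. By the Paley–Wiener theorem, $a\hat f$ continues holomorphically up to $\Gamma_1$.

So $\hat f$ has at most a simple pole at $2$ and a double pole at $1$. A double pole is excluded by $\mathfrak a(f,f)<\infty$. Lemma 5.1 now gives $\|f\|_{\mathcal H^1}\lesssim\|f\|_{L^2}+\|v\|_{L^2}$. ∎

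We use two standard consequences of the spectral theorem. First, $L^2(I;\mathring{\mathcal H}^1)\cap H^1(I;L^2)$ embeds into $C(\bar I;\mathring{\mathcal H}^{1/2})$. Second, for $f_{\rm in}\in\mathring{\mathcal H}^{1/2}$ and $g\in L^2(0,T;L^2)$, Duhamel's formula gives the unique solution of $f_t+Af=g$ in this class. Uniformly for $T\le2$,
$$\|f_t\|_{L^2L^2}+\|f\|_{L^2\mathcal H^1}+\|f\|_{C\mathcal H^{1/2}}\lesssim\|f_{\rm in}\|_{\mathcal H^{1/2}}+\|g\|_{L^2L^2}. \tag{7.2}$$

**Lemma 7.2.** *For integers $0\le j\le k$, the space $L^2(I;X^{j+1})\cap H^1(I;X^j)$ embeds into $C(\bar I;X^{j+1/2})$, uniformly in $\epsilon$.*

*Proof.* The function $DA^jf$ vanishes at $x=0$, so it lies in $L^2\mathring{\mathcal H}^1\cap H^1L^2$. Comparing symbols gives $[f]_{j+1/2}\approx\|A^{1/2}DA^jf\|_{L^2}$. The embedding above and (5.1) prove the estimate for $f$ smooth in time. Such functions are dense. ∎

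*Proof of Proposition 4.1.*

*Lowest order.* Differentiating $e^{-tA}(v(R\,\cdot))=(e^{-R^3tA}v)(R\,\cdot)$ at $R=1$ gives
$$De^{-tA}=e^{-tA}D+3tAe^{-tA}.$$
By the spectral theorem, $e^{-tA}$ is therefore bounded on $X^0$ and tends strongly to zero.

Let $f$ be the solution in (7.2), and put $f_R=f(t,Rx)$. Then
$$(\partial_t+A)f_R=g_R+(R^3-1)(Af)_R .$$
We apply (7.2) to $(f_R-f)/(R-1)$ and let $R\to1$. This shows that $Df$ obeys (7.2), with data $Df_{\rm in}$ and $Dg+3Af$. Part (i) follows.

*Higher order.* Define $v_0=f_{\rm in}$ and
$$v_{i+1}=\partial_t^ig|_{t=0}+c_i\zeta-Av_i\in X^{k-i-1/2},\qquad0\le i<k,$$
where $c_i$ is chosen so that $v_{i+1}(0)=0$. This choice is forced for any solution of (4.3) in $\mathbb E_T$. By Lemma 7.2, $c$ and the $v_i$ are bounded by the data. From now on we include $\sum c_ig_i$ in $g$.

For $i\le k$, let $f^{(i)}$ be the solution from (i) with data $v_i$ and $\partial_t^ig$. For $i<k$, the function $v_i+\int_0^tf^{(i+1)}$ solves the same problem as $f^{(i)}$. Hence $f^{(i)}=\partial_t^if$, where $f=f^{(0)}$. Now apply (7.1) to
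$$A\partial_t^if=\partial_t^ig-\partial_t^{i+1}f .$$
By induction on $j$, we get $\partial_t^if\in L^2X^{j+1}$ for $i+j\le k$. With Lemma 7.2 this gives
$$\|f\|_{\mathbb E^k(0,2)}\lesssim\|f_{\rm in}\|_{k+1/2}+\|g\|_{\mathbb F^k(0,2)}. \tag{7.3}$$
The same argument works at every lower order and gives the solution on every bounded interval.

*Large times.* Apply (7.3) at the orders $0,1,\dots,k$ to $\chi f$, using nested cut-offs $\chi(t)$ that vanish for $t\le\frac12$. The extra term $\chi'f$ is controlled by the preceding order. We obtain
$$\|f\|_{\mathbb E^k(1,2)}\lesssim\|f\|_{L^2(\frac12,2;X^0)}+\|g\|_{\mathbb F^k(\frac12,2)}. \tag{7.4}$$
Let $B$ be the right hand side of (4.4). Duhamel's formula and (4.2) give $[f(t)]_0\lesssim B$, so $[f^L(t)]_0\lesssim L^{-1/6}B$. The function $f^L$ solves the equation with right hand side $Lg^L$, whose norm in $\mathbb F^k(\frac12,2)$ is $\lesssim L^{-1/3}B$. Applying (7.4) to $f^L$ proves $\|f\|_{\mathbb E_T}\lesssim B$.

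*The value $f_x(t,0)$.* The residue bound $|v_x(0)|\lesssim\|v\|_{L^2}+\|Av\|_{L^2}$, optimized over dilations, gives
$$|v_x(0)|^2\lesssim\|v\|_{L^2}\|Av\|_{L^2},\qquad v\in\mathring{\mathcal H}^1 .$$
For $v\in L^2$ and $q\in\mathbb Z$, let $\gamma_q$ be the norm of its spectral component in $[2^q,2^{q+1})$. Then $|(e^{-tA}v)_x(0)|\lesssim\sum_q2^{q/2}e^{-2^qt}\gamma_q$, and hence
$$\int_0^\infty|(e^{-tA}v)_x(0)|^2\,dt\lesssim\sum_{q,q'}2^{-|q-q'|/2}\gamma_q\gamma_{q'}\lesssim\|v\|_{L^2}^2 .$$
Duhamel's formula, Minkowski's inequality and (4.2) now give
$$\|f_x(\cdot,0)\|_{L^2(0,T)}\lesssim\|f_{\rm in}\|_{L^2}+\|g\|_{L^1(0,T;L^2)}\lesssim B .$$
This completes the proof of (4.4). ∎

## References

1. S. B. Angenent. Nonlinear analytic semiflows. *Proc. Roy. Soc. Edinburgh Sect. A* 115, 1990.
2. K. Astala, T. Iwaniec and G. Martin. *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane.* Princeton University Press, 2009.
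3. B. V. Bazaliy and A. Friedman. The Hele-Shaw problem with surface tension in a half-plane. *J. Differential Equations* 216, 2005.
4. E. Bocchi, Á. Castro and F. Gancedo. Global-in-time estimates for the 2D one-phase Muskat problem with contact points. arXiv:2502.19286.
5. J.-M. Bony. Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires. *Ann. Sci. École Norm. Sup.* 14, 1981.
6. L. Giacomelli and F. Otto. Rigorous lubrication approximation. *Interfaces Free Bound.* 5:483–529, 2003.
7. M. V. Gnann, H. Knüpfer, K. M. Lam, N. Masmoudi and J. Sauer. Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip. arXiv:2611.22008.
8. H. Knüpfer and N. Masmoudi. Well-posedness and uniform bounds for a nonlocal third order evolution operator on an infinite wedge. *Comm. Math. Phys.* 320:395–424, 2013.
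9. H. Knüpfer and N. Masmoudi. Darcy's flow with prescribed contact angle: well-posedness and lubrication approximation. *Arch. Ration. Mech. Anal.* 218:589–646, 2015. arXiv:1204.2278.
10. V. A. Kozlov, V. G. Maz'ya and J. Rossmann. *Elliptic Boundary Value Problems in Domains with Point Singularities.* American Mathematical Society, 1997.
11. D. Lannes. *The Water Waves Problem: Mathematical Analysis and Asymptotics.* American Mathematical Society, 2013.
12. D. P. Nicholls and F. Reitich. A new approach to analyticity of Dirichlet–Neumann operators. *Proc. Roy. Soc. Edinburgh Sect. A* 131, 2001.
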